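\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{llem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\w}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\kx}{k[\x]}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The wildness criterion in positive characteristic]{A short proof of the wildness criterion for polynomial automorphisms in characteristic at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

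\subjclass[2020]{Primary 14R10, Secondary 13A35, 13F20}
\keywords{tame automorphism, Nagata's conjecture, Shestakov-Umirbaev reduction, Cartier operator}

\begin{abstract}
Kuroda recently proved that, in characteristic $p\ge 7$, every tame automorphism of $k[x_1,x_2,x_3]$ of non-minimal weighted degree admits an elementary reduction or a Shestakov-Umirbaev reduction. It follows that Nagata's automorphism is wild. We give a short proof of this theorem for all weights. Using the Cartier operator, we show that the two-variable Shestakov-Umirbaev inequality holds in every positive characteristic with no error term. The theorem is then derived from this one inequality by a single induction.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p$, and $\kx=k[x_1,x_2,x_3]$. We identify an automorphism $F$ of the $k$-algebra $\kx$ with the triple $(f_1,f_2,f_3)$ of its {\it components} $f_i=F(x_i)$. An automorphism is {\it elementary} if it fixes two variables and adds a polynomial in them to the third. Composites of affine and elementary automorphisms are called {\it tame}, and all other automorphisms {\it wild}.

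In two variables there are no wild automorphisms, by Jung~\cite{Jung} and van der Kulk~\cite{Kulk}. Nagata~\cite{Nagata} conjectured in 1972 that
\begin{equation}\label{eq:Nagata}
(x_1-2\Delta x_2-\Delta^2x_3,\ x_2+\Delta x_3,\ x_3),\qquad \Delta:=x_1x_3+x_2^2,
\end{equation}
is wild. Shestakov and Umirbaev~\cite{SU1,SU2} proved this for $p=0$ by a theory of reductions, which was refined by Kuroda~\cite{K08,K10} and recast geometrically by Lamy~\cite{Lamy}. In 2026, Kuroda~\cite{K26} extended the theory to $p\ge 7$.

This paper gives a simpler proof of the main theorem of \cite{K26}. No result of the papers just mentioned is used. Apart from elementary algebra, we quote only the existence of the Cartier operator.

\subsection{Weighted degrees and differential forms}

Let $\Gamma$ be a totally ordered $\Q$-vector space. Fix $\w=(w_1,w_2,w_3)\in\Gamma^3$ with all $w_i>0$, and put $|\w|:=w_1+w_2+w_3$. Give both $x_i$ and $dx_i$ the weight $w_i$. The degree $\deg$ of a polynomial or a differential form is the largest weight of its terms, and $\deg0=-\infty$. We write $f^\w$ for the sum of the terms of $f$ of weight $\deg f$, and $f\approx g$ if $f\in k^*g$. Set
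$$
\deg F:=\deg f_1+\deg f_2+\deg f_3,\qquad \gamma(u,v):=\deg du\wedge dv .
$$

\begin{rem}\label{rem:basic}
(i) We have $\deg df\le\deg f$ and $\deg\omega\wedge\omega'\le\deg\omega+\deg\omega'$. If $du\wedge dv\ne0$, then $0<\gamma(u,v)\le\deg u+\deg v$. The last inequality is strict if
\begin{equation}\label{eq:rel}
(v^\w)^a=\kappa(u^\w)^b\quad\text{for some $\kappa\in k^*$ and coprime $a,b\ge1$},
\end{equation}
because then $du^\w\wedge dv^\w=0$.

(ii) An automorphism $F$ satisfies $\deg df_1\wedge df_2\wedge df_3=|\w|$. Hence $\deg F\ge|\w|$, strictly so if two of its components satisfy (\ref{eq:rel}).

(iii) The set $\Sigma:=\N w_1+\N w_2+\N w_3$ of all degrees is well-ordered by Dickson's lemma.

(iv) If $0\ne z^\w\in k[u^\w,v^\w]$, then $z^\w$ is a linear combination of monomials $(u^\w)^i(v^\w)^j$ of degree $\deg z$. Subtracting the same combination of the $u^iv^j$ lowers the degree of $z$.
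\end{rem}

\subsection{The wildness criterion}

A component $f_l$ of an automorphism $F$ is {\it reducible} if $f_l^\w=\phi^\w$ for some polynomial $\phi$ in the other two components. We say that $F$ admits an {\it elementary reduction} if it has a reducible component. Equivalently, $\deg FE<\deg F$ for some elementary $E$.

\begin{definition}[\cite{K10}]
An automorphism admits a {\it Shestakov-Umirbaev reduction} ({\it SU reduction}) if, for some ordering $(f_1,f_2,f_3)$ of its components, there is an automorphism $(g_1,g_2,g_3)$ such that
\begin{itemize}
\item[(SU1)] $g_1\in f_1+kf_3^2+kf_3$, $g_2\in f_2+kf_3$, $g_3\in f_3+k[g_1,g_2]$;
\item[(SU2)] $\deg f_1\le\deg g_1$, $\deg f_2=\deg g_2$;
\item[(SU3)] $(g_1^\w)^2\approx(g_2^\w)^s$ with $s\ge3$ odd;
\item[(SU4)] $\deg f_3\le\deg g_1$, $f_3^\w\notin k[g_1^\w,g_2^\w]$;
\item[(SU5)] $\deg g_3<\deg f_3$;
\item[(SU6)] $\deg g_3<\deg g_1-\deg g_2+\gamma(g_1,g_2)$.
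\end{itemize}
\end{definition}

Here is the theorem to be proved.

\begin{thm}[{Kuroda \cite[Theorem 1.6]{K26}}]\label{thm:main}
Let $p\ge7$. Every tame automorphism $F$ of $\kx$ with $\deg F>|\w|$ admits an elementary reduction or an SU reduction.
\end{thm}

\subsection{The Shestakov-Umirbaev inequality}

Let $S$ be a tuple of algebraically independent polynomials, and $\phi\in k[S]$. We denote by $\deg^S\phi$ the largest degree of a monomial in $S$ that occurs in $\phi$. Thus $\deg\phi\le\deg^S\phi$.

Now let $u,v\in\kx$ satisfy $du\wedge dv\ne0$; they are then algebraically independent. Let $\phi=\theta(u,v)$ with $0\ne\theta\in k[X,Y]$, and let $\theta^\bv$ be the leading form of $\theta$ for the weight $\bv:=(\deg u,\deg v)$. We say that $\phi$ {\it drops} (over $(u,v)$) if $\deg\phi<\deg^{u,v}\phi$, that is, if $\theta^\bv(u^\w,v^\w)=0$. If $\phi$ does not drop, then $\phi^\w\in k[u^\w,v^\w]$.

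The {\it multiplicity} $m(\phi)$ is the exponent of $R:=Y^a-\kappa X^b$ in $\theta^\bv$ if (\ref{eq:rel}) holds, and is $0$ otherwise. Then $\phi$ drops if and only if $m(\phi)\ge1$. Indeed, if $\phi$ drops, then $\theta^\bv$ has at least two terms. Hence $\deg u:\deg v=a:b$ for some coprime $a,b\ge1$, and $\theta^\bv=X^iY^jP(Y^a/X^b)$ with $P$ a polynomial over $k$. The rational function $\kappa:=(v^\w)^a/(u^\w)^b$ is a root of $P$, so it lies in $k^*$, and $m(\phi)$ is the multiplicity of this root. The converse is clear.

\begin{thm}\label{thm:ineq}
Let $p>0$ and $du\wedge dv\ne0$, and put $\Lambda:=\deg u+\deg v-\gamma(u,v)$. Every nonzero $\phi\in k[u,v]$ satisfies
$$
\deg\phi\ge\deg^{u,v}\phi-m(\phi)\Lambda .
$$
\end{thm}

For $p=0$, this is the inequality of Shestakov and Umirbaev~\cite{SU1} in the form given by Kuroda~\cite{K08}; see also \cite{Ven}. Its counterpart for $p>0$ in \cite[Theorem 1.10]{K26} is obtained by lifting to characteristic zero. It allows more polynomials and has $\deg du$ in place of $\deg u$ in its main term, but it carries the error term $v_p(m!)\Lambda$, where $m$ is the multiplicity and $v_p$ the $p$-adic valuation. That term is responsible for the analysis of the case $p=m=7$ in \cite{K26}, which now disappears. Our proof adapts a known technique: the Frobenius argument behind the facts that $F$-pure pairs are log canonical~\cite{HW} and that the $F$-pure threshold is at least the reciprocal of the multiplicity~\cite{TW}.

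The reduction theory below owes its outline to \cite{SU2,K10,K26}. Our cuspidal triples are a variant of the hypotheses of \cite[Lemma 2]{K26}, and our sets $\X(T)$ play the role of Kuroda's weak SU pairs. Also due to Kuroda are the proof of Lemma~\ref{lem:forms}~(i), the bound $5\delta/2$ in (\ref{eq:degrees}), the division into two cases in \S\ref{ss:descent}, and the conditions (1)--(3) in the proof of Claim~\ref{cl:closed}. Chains of neighboring automorphisms are studied in \cite{Umirbaev,Lamy}.

The simplifications in this part are as follows. One estimate for derivatives (Lemma~\ref{lem:der}) replaces the three-variable inequality, the principle of two maxima and the modification theorem of \cite[\S\S5.4--5.6]{K26}. Also, the induction runs over the largest degree along a chain, and needs no separate treatment of components of equal degree.

Part 1 proves Theorem~\ref{thm:ineq} and two consequences. Part 2 proves Theorem~\ref{thm:main}.

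\part{The degree inequality in positive characteristic}

\section{Proof of Theorem~\ref{thm:ineq}}

We may assume that $k$ is algebraically closed and $m:=m(\phi)\ge1$. We may also assume that $\Gamma=\Q$. Indeed, for given $u$, $v$ and $\theta$, the truth of the assertion depends only on the signs of finitely many integral linear forms in $w_1,w_2,w_3$. By Fourier-Motzkin elimination, any such pattern of signs realized in $\Gamma$ is realized in $\Q$.

Let $K$ be the field of fractions of $\kx$. Extend $\deg$ to $K$ and to $\Omega^3_{K/k}$ by $\deg(\omega/z)=\deg\omega-\deg z$. For $\y=(y_1,y_2,y_3)\in(K^*)^3$, put
$$
\omega_\y:=\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3}.
$$
We use the following classical fact (\cite{Cartier}, \cite[Theorem 7.2]{Katz}, \cite[\S1.3]{BK}): {\it there is an additive map $C:\Omega^3_{K/k}\to\Omega^3_{K/k}$, the Cartier operator, which kills exact forms, fixes every $\omega_\y$, and satisfies $C(z^p\omega)=zC(\omega)$ for all $z\in K$.}

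If $\bi\in\Z^3\setminus p\Z^3$, then $\y^\bi\omega_\y$ is exact. For example, if $p\nmid i_1$, it is the differential of $i_1^{-1}\y^\bi(dy_2/y_2)\wedge(dy_3/y_3)$. Hence, for $q=p^r$ and $z\in K$,
\begin{equation}\label{eq:C}
C^r(z^q\y^\bi\omega_\y)=
\begin{cases}z\y^{\bi/q}\omega_\y&\text{if }\bi\in q\Z^3,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
It follows that
\begin{equation}\label{eq:Cdeg}
q\deg C^r(\omega)\le\deg\omega\qquad\text{for all }\omega\in\Omega^3_{K/k}.
\end{equation}
For $\omega\in\kx\omega_\x$ this is clear from (\ref{eq:C}) with $\y=\x$, since $\deg\omega_\x=0$. The general case follows on multiplying $\omega$ by the $q$th power of a denominator.

Let $\{i,j,l\}=\{1,2,3\}$ be such that the $dx_i\wedge dx_j$ part of $du\wedge dv$ has degree $\gamma(u,v)$, and take $\y:=(u,v,x_l)$. Then $\deg\omega_\y=-\Lambda$. For $q=p^r>m$, put $N:=\lfloor(q-1)/m\rfloor$ and write
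$$
\theta^N=\sum_{0\le i,j<q}\theta_{ij}^qX^iY^j,\qquad\theta_{ij}\in k[X,Y].
$$
Distinct summands have no monomial in common. So $(\theta^\bv)^N$ is the sum of the leading forms $(\theta_{ij}^\bv)^qX^iY^j$ of the summands of largest $\bv$-degree. Since $Nm<q$, it is not divisible by $R^q$. Hence one of these summands has $R\nmid\theta_{ij}^\bv$. For this $(i,j)$, the polynomial $\psi:=\theta_{ij}(u,v)$ does not drop, and so
$$
q\deg\psi+\deg u^iv^j=N\deg^{u,v}\phi .
$$
On the other hand, (\ref{eq:C}) gives $C^r(\phi^Nu^{-i}v^{-j}\omega_\y)=\psi\omega_\y$. By (\ref{eq:Cdeg}),
$$
q(\deg\psi-\Lambda)\le N\deg\phi-\deg u^iv^j-\Lambda .
$$
Therefore $N(\deg^{u,v}\phi-\deg\phi)\le(q-1)\Lambda$. As $r\to\infty$ we have $(q-1)/N\to m$, and the theorem follows. \qed

\section{Consequences of Theorem~\ref{thm:ineq}}

From now on, $p\ge7$. In this section, $du\wedge dv\ne0$, and $\phi\in k[u,v]$ drops with multiplicity $m$. With $a,b$ as in (\ref{eq:rel}), write $(\deg u,\deg v)=(a\eta,b\eta)$. Since $\deg^{u,v}\phi\ge mab\eta$, Theorem~\ref{thm:ineq} gives
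\begin{equation}\label{eq:ab}
\deg\phi\ge m\bigl((ab-a-b)\eta+\gamma(u,v)\bigr).
\end{equation}
A pair $(u,v)$ is called {\it reduced} if $u^\w\notin k[v^\w]$ and $v^\w\notin k[u^\w]$. In the present situation this means that $a,b\ge2$.

\begin{lem}\label{lem:drop}
Assume that $(u,v)$ is reduced.

{\rm(i)} We have $\deg\phi>\gamma(u,v)$.

{\rm(ii)} If $\deg u\le\deg v$ and $\deg\phi\le\deg v$, then $a=2$, $b\ge3$ is odd, and $\deg\phi\ge(b-2)\eta+\gamma(u,v)$.
\end{lem}

\begin{proof}
Since $ab>a+b$, (i) follows from (\ref{eq:ab}). In (ii) we have $a<b$, and (\ref{eq:ab}) gives $(a-2)b<a$. Thus $a=2$, and the rest follows.
\end{proof}

\begin{lem}\label{lem:der}
Assume that $(u,v)$ is reduced, $\deg u\le3\deg v$, and $\deg\phi\le\deg u+\deg v$. Let $D=\alpha\,\partial/\partial v+\beta\,\partial/\partial u$, where $0\ne\alpha\in k[u]$, $\beta\in k$, and $\deg\beta-\deg u<\deg\alpha-\deg v$. Then
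$$
\deg D\phi\ge\deg\alpha+(a-1)\deg v .
$$
If $m=1$, then $\deg D\phi=\deg\alpha+\deg^{u,v}\phi-\deg v$. In particular, this applies to $D=\partial/\partial v$.
\end{lem}

\begin{proof}
By (\ref{eq:ab}), we have $m(ab-a-b)<a+b$. Since $1/a+1/b\le5/6$, this gives $m<5$. It also gives $(a-2)(b-2)<4$, which together with $a\le3b$ implies $a\le6$. Hence $p\nmid ma$.

Write $\theta^\bv=R^m\theta_1$. Then
$$
\partial\theta^\bv/\partial Y=R^{m-1}(maY^{a-1}\theta_1+R\,\partial\theta_1/\partial Y)
$$
is not divisible by $R^m$. By the assumption on $\beta$, the leading form of the polynomial expressing $D\phi$ is $\partial\theta^\bv/\partial Y$ times the leading term of $\alpha$. So $m(D\phi)=m-1$ and $\deg^{u,v}D\phi=\deg\alpha+\deg^{u,v}\phi-\deg v$. This proves the assertion for $m=1$. In general, Theorem~\ref{thm:ineq} yields
$$
\deg D\phi\ge\deg\alpha+mab\eta-\deg v-(m-1)(a+b)\eta\ge\deg\alpha+ab\eta-\deg v,
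$$
and $ab\eta=a\deg v$.
\end{proof}

\part{Reduction of tame automorphisms}

In \S\ref{sect:main} we state two key lemmas and deduce Theorem~\ref{thm:main} from them. The lemmas are proved in \S\ref{sect:lemmas}.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

\subsection{Cuspidal triples}

\begin{definition}
An automorphism $T=(f,g,h)$ is {\it cuspidal} if the following hold, where $\delta:=(1/2)\deg g$ and $\gamma:=\gamma(f,g)$:
\begin{itemize}
\item[(C1)] $(f^\w)^2\approx(g^\w)^s$ with $s\ge3$ odd;
\item[(C2)] $(s-2)\delta+\gamma\le\deg h\le s\delta$;
\item[(C3)] $h^\w\notin k[f^\w,g^\w]$.
\end{itemize}
It is an {\it SU triple} if moreover
\begin{itemize}
\item[(C4)] some $h'\in h+k[f,g]$ satisfies $\deg h'<(s-2)\delta+\gamma$.
\end{itemize}
For an SU triple $T$, let $\X(T)$ be the set of automorphisms whose components, in some order $(f_1,f_2,f_3)$, satisfy
\begin{equation}\label{eq:X}
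\deg^Tf_1\le\deg f,\qquad\deg^Tf_2\le\deg g,\qquad\deg^Tf_3\le\deg h.
\end{equation}
\end{definition}

\begin{rem}\label{rem:cusp}
Let $(u,v,z)$ be an automorphism with $(u,v)$ reduced and $z^\w\notin k[u^\w,v^\w]$. Suppose that some $\phi\in k[u,v]$ drops and $\deg\phi\le\deg z\le\max\{\deg u,\deg v\}$. Then $(u,v,z)$ or $(v,u,z)$ is cuspidal, by Lemma~\ref{lem:drop}~(ii).
\end{rem}

Two automorphisms are {\it neighbors} if they have two components $u,v$ in common, in any positions. Their remaining components $z,z'$ then satisfy $z'\in k^*z+k[u,v]$.

\subsection{Key lemmas}

\begin{llem}\label{key1}
Let $T=(f,g,h)$ be an SU triple, and $F\in\X(T)$.

{\rm(i)} $F$ admits an SU reduction. The degree of each component of $F$ is less than the sum of the degrees of the other two.

{\rm(ii)} If $F$ is cuspidal, then it is an SU triple.

{\rm(iii)} Let $G$ be a neighbor of $F$ with $\deg G\le\deg T$. Then either $G\in\X(T)$, or $G$ has components $\tilde f\in k^*f+k[g]$ and $\tilde g\in k^*g+k$ with $\deg\tilde f=\deg f$.
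\end{llem}

\begin{llem}\label{key2}
Let $T=(f,g,h)$ be cuspidal.

{\rm(i)} If $g$ is reducible, then $f^\w\approx(h^\w)^2$.

{\rm(ii)} Assume that $f$ is reducible. Let $f'$ be any element of least degree in $f+k[g,h]$, and $F':=(f',g,h)$. Then $\deg F'>|\w|$, and $F'$ admits no elementary reduction.

{\rm(iii)} In the situation of {\rm(ii)}, $F'\notin\X(\hat T)$ for every SU triple $\hat T$ with $\deg\hat T<\deg T$.
\end{llem}

\subsection{Induction}

For $\mu\in\Sigma$ with $\mu\ge|\w|$, let $\TT_\mu$ be the set of automorphisms joined to the identity by a finite chain of neighbors in which every term has degree at most $\mu$. A tame automorphism is a product of elementary automorphisms and scalings of one variable, and $FE$ is a neighbor of $F$ for each such factor $E$. So every tame automorphism lies in some $\TT_\mu$. By Lemma~\ref{key1}~(i), Theorem~\ref{thm:main} follows from part (a) of the next proposition.

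\begin{prop}\label{prop:ind}
The following hold for every $F\in\TT_\mu$.

{\rm(a)} Either $\deg F=|\w|$, or $F$ admits an elementary reduction, or $F\in\X(T)$ for some SU triple $T$ with $\deg T\le\mu$.

{\rm(b)} If $F$ is cuspidal, then it is an SU triple.
\end{prop}

We use induction on $\mu$. The case $\mu=|\w|$ is clear, as cuspidal triples have degree greater than $|\w|$ by Remark~\ref{rem:basic}~(ii). Let $\mu>|\w|$, and put $\TT:=\bigcup_{\nu<\mu}\TT_\nu$. Call $\{u,v\}$ a {\it low pair} if $u$ and $v$ are two components of some element of $\TT$. We need four observations.
\begin{itemize}
\item[(L1)] An automorphism of degree less than $\mu$ that contains a low pair lies in $\TT$. So all three of its pairs are low.
\item[(L2)] If $\{u,v\}$ is low, $\tilde u\in k^*u+k[v]$, and $\deg\tilde u\le\deg u$, then $\{\tilde u,v\}$ is low.
\item[(L3)] If $(u,v,z)$ is an automorphism of degree $\mu$ and $\{u,v\}$ is low, then $z$ is reducible.
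\item[(L4)] If, in (L3), we also have $u^\w\in k[v^\w]$, then $\{v,z\}$ is low.
\end{itemize}
The first three are immediate from the definitions. For (L4), take $\tilde u\in u+k[v]$ with $\deg\tilde u<\deg u$, use (L2), and apply (L1) to $(\tilde u,v,z)$.

\begin{claim}\label{cl:cusp}
Let $T=(f,g,h)$ be a cuspidal triple of degree $\mu$ that contains a low pair. Then $\{f,g\}$ is low, and $T$ is an SU triple.
\end{claim}

\begin{proof}
Suppose that $\{g,h\}$ is low. Then $f$ is reducible by (L3), and the automorphism $F'$ of Lemma~\ref{key2}~(ii) lies in $\TT$ by (L1). Parts (ii) and (iii) of that lemma contradict the induction hypothesis (a). So $\{g,h\}$ is not low. Neither is $\{f,h\}$, since otherwise (L3), Lemma~\ref{key2}~(i) and (L4) would make $\{g,h\}$ low. Hence $\{f,g\}$ is low.

Let $h'$ have least degree in $h+k[f,g]$. Then $\deg h'<\deg h$ and $(f,g,h')\in\TT$ by (L3) and (L1). Also, $(h')^\w\notin k[f^\w,g^\w]$ by Remark~\ref{rem:basic}~(iv). If (C4) failed for $T$, then $(f,g,h')$ would be cuspidal but not an SU triple. This contradicts the induction hypothesis (b).
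\end{proof}

Let $\cS$ be the set of automorphisms of degree at most $\mu$ which contain a low pair, or which lie in $\X(T)$ for some SU triple $T=(f,g,h)$ of degree $\mu$ with $\{f,g\}$ low.

Every $F\in\cS$ satisfies (a) and (b). For $F\in\X(T)$, use Lemma~\ref{key1}~(ii). If $F$ contains a low pair, use (L1) and the induction hypothesis when $\deg F<\mu$, and use (L3) and Claim~\ref{cl:cusp} when $\deg F=\mu$. Since $\cS$ contains the identity, the next claim gives $\TT_\mu\subset\cS$ and completes the induction.

\begin{claim}\label{cl:closed}
If $F\in\cS$ and $G$ is a neighbor of $F$ with $\deg G\le\mu$, then $G\in\cS$.
\end{claim}

\begin{proof}
If $F\in\X(T)$ with $T$ as in the definition of $\cS$, this follows from Lemma~\ref{key1}~(iii) and (L2). So let $F$ contain a low pair. By (L1), we may assume that $\deg F=\mu$. By Claim~\ref{cl:cusp} and the case just treated, we may assume that no reordering of $F$ is cuspidal.

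Write $F=(f_1,f_2,f_3)$, $e_i:=\deg f_i$, and $G=(g_1,f_2,f_3)$. Here $g_1\in k^*f_1+\phi$ with $\phi\in k[f_2,f_3]$ and $\deg\phi\le e_1$. Suppose that $G$ contains no low pair. Then $\{f_2,f_3\}$ is not low. After interchanging $f_2$ and $f_3$ if necessary, we may assume that $\{f_1,f_2\}$ is low, and that $e_2\le e_3$ if $\{f_1,f_3\}$ is also low. By (L4) and (L2), we obtain
\begin{itemize}
\item[(0)] if $f_2^\w\in k[f_1^\w]$, then $e_2\le e_3$;
\item[(1)] $f_1^\w\notin k[f_2^\w]$;
\item[(2)] $\phi\notin k[f_2]$.
\end{itemize}
We also have
\begin{itemize}
\item[(3)] $f_3^\w\notin kf_1^\w+k[f_2^\w]$.
\end{itemize}
For otherwise there is $z\in f_3+cf_1+k[f_2]$ with $\deg z<e_3$, where $c\in k$ is zero unless $e_1=e_3$. By (L1) for $(f_1,f_2,z)$, the pair $\{f_2,z\}$ is low. Now apply (L1) to $(g_1,f_2,z)$ if $c=0$, and to $(f_3,f_2,z)$ if $c\ne0$. In either case $G$ contains a low pair.

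We now show that some reordering of $F$ is cuspidal, which is a contradiction.

{\it Case A: $e_1<e_3$ and $f_2^\w\notin k[f_3^\w]$.} The pair $(f_2,f_3)$ is reduced by (3), and $f_1^\w\notin k[f_2^\w,f_3^\w]$ by (1). By (2), $\deg^{f_2,f_3}\phi\ge e_3>e_1\ge\deg\phi$, so $\phi$ drops. Remark~\ref{rem:cusp} applies to $(f_2,f_3,f_1)$.

{\it Case B: $e_3\le e_1$ or $f_2^\w\in k[f_3^\w]$.} The second alternative implies $e_3<e_2$ by (3). So $e_3\le\max\{e_1,e_2\}$, and $e_1<e_2\le e_3$ is impossible. Hence $(f_1,f_2)$ is reduced by (0) and (1). Moreover, $f_3^\w\notin k[f_1^\w,f_2^\w]$. If $e_3\le e_1$, this follows from (3). In the second alternative, the contrary would give $f_3^\w\in k[f_1^\w]$ and then $f_2^\w\in k[f_1^\w]$. By (L3), $f_3^\w=\psi^\w$ for some $\psi\in k[f_1,f_2]$, and this $\psi$ must drop. Remark~\ref{rem:cusp} applies to $(f_1,f_2,f_3)$.
\end{proof}

This proves Proposition~\ref{prop:ind} and Theorem~\ref{thm:main}, given the key lemmas.

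\begin{rem}
To see that (\ref{eq:Nagata}) is wild, take $\w=(1,1,1)$. The leading forms $-\Delta^2x_3$, $\Delta x_3$, $x_3$ are pairwise algebraically independent, and none is a polynomial in the other two. So there is no elementary reduction. The degrees are $5,3,1$, and $5>3+1$, so (\ref{eq:Nagata}) lies in no $\X(T)$ by Lemma~\ref{key1}~(i). By Proposition~\ref{prop:ind}~(a), it is not tame.
\end{rem}

\section{Properties of cuspidal triples}\label{sect:lemmas}

Throughout this section, $T=(f,g,h)$ is cuspidal. Thus $\deg f=s\delta$, $\deg g=2\delta$, and $\deg h>(s-2)\delta\ge\delta$. These relations and (C3) give the following.
\begin{itemize}
\item[(P1)] The monomials in $f,g,h$ of degree at most $s\delta$ are $f$, $h$, the $g^j$ with $2j<s$, and possibly $h^2$. The last occurs only if $s=3$.
\item[(P2)] The pairs $(f,g)$ and $(g,h)$ are reduced.
\item[(P3)] If $f^\w\in k[g^\w,h^\w]$, then $f^\w\approx(h^\w)^2$, $s=3$, and $\deg h=3\delta/2$. Otherwise $(f,h)$ is reduced.
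\item[(P4)] We have $\deg f<3\deg h$ and $\deg f<\deg g+\deg h$. If $\deg f\ge(3/2)\deg h$, then $s\le5$.
\end{itemize}

\subsection{Differential forms}

\begin{lem}\label{lem:forms}
Let $T$ be an SU triple.

{\rm(i)} We have $\gamma(g,h)\ge s\delta+\gamma$.

{\rm(ii)} If $s\le5$, then $\gamma(f,h)\ge(2s-2)\delta+\gamma$.

{\rm(iii)} If $\deg h\le2\delta$, then $s=3$ and $\gamma(f,h)=\gamma(g,h)+\delta$.
\end{lem}

\begin{proof}
Take $h'$ as in (C4), and put $\phi:=h-h'\in k[f,g]$. Then $\phi^\w=h^\w$, so $\phi$ drops by (C3). Writing $\phi_f,\phi_g$ for its partial derivatives, we have
$$
dg\wedge dh=\phi_f\,dg\wedge df+dg\wedge dh',\qquad
df\wedge dh=\phi_g\,df\wedge dg+df\wedge dh'.
$$
By (C4), the last terms have degrees less than $s\delta+\gamma$ and $(2s-2)\delta+\gamma$, respectively. Lemma~\ref{lem:der} with $(u,v)=(g,f)$ gives $\deg\phi_f\ge s\delta$, so $\gamma(g,h)=\deg\phi_f+\gamma$. If $s\le5$, the same lemma with $(u,v)=(f,g)$ gives $\deg\phi_g\ge(2s-2)\delta$, so $\gamma(f,h)=\deg\phi_g+\gamma$. This proves (i) and (ii).

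If $\deg h\le2\delta$, then (\ref{eq:ab}) forces $s=3$ and $m(\phi)=1$. In this case Lemma~\ref{lem:der} gives $\deg\phi_g-\deg\phi_f=\deg f-\deg g=\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{key1}}

We first put $F$ in a normal form. A {\it modification} of $T$ is a triple
$$
\tilde T=(\lambda_1f+\rho_1,\ \lambda_2g+\rho_2,\ \lambda_3h+\rho_3),
$$
where $\lambda_i\in k^*$, $\rho_1\in k[g]$, $\rho_2\in k$, $\rho_3\in k[f,g]$, $\deg\rho_1<\deg f$, and $\deg^T\rho_3\le\deg h$. It preserves $k[f,g]$, multiplies $f^\w$, $g^\w$ and $df\wedge dg$ by nonzero constants, and replaces $h^\w$ by an element of $k^*h^\w+k[f^\w,g^\w]$ of the same degree. So $\tilde T$ is an SU triple with the same degrees. Modifications are closed under composition and inversion, and $\deg^T\le\deg^{\tilde T}$. Hence $\deg^T=\deg^{\tilde T}$ and $\X(T)=\X(\tilde T)$. We may therefore replace $T$ by a modification.

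Order the components of $F$ as in (\ref{eq:X}). Let $J$ be the set of positions in which $T$ has a component of degree at most $\deg h$. The $f_i$ with $i\in J$ are algebraically independent polynomials in those components, so one of them involves $h$. The component of $T$ in its position must have degree exactly $\deg h$. After a transposition preserving (\ref{eq:X}), we may thus assume that $f_3$ involves $h$. After a modification, $f_3=h$.

By (P1), we now have $f_2\in kg+kh+k$ and $f_1\in kf+kh^2+kh+\sum_{2j<s}kg^j$. The coefficients of $g$ in $f_2$ and of $f$ in $f_1$ are nonzero by algebraic independence. After a further modification,
\begin{equation}\label{eq:normal}
(f_1,f_2,f_3)=(f+c_2h^2+c_1h,\ g+c_0h,\ h),
\end{equation}
where $c_i\in k$, $\deg c_2h^2\le s\delta$ and $\deg c_0h\le2\delta$.

Next we compute degrees. Clearly $\gamma(f_2,f_3)=\gamma(g,h)$ and $\gamma(f_1,f_3)=\gamma(f,h)$. By (P2), $\deg f_2=2\delta$. If $\deg f_1<s\delta$, then $f^\w\in k[h^\w]$. In that case (P3) applies, and $\deg f_1+\deg h\ge\gamma(f,h)>4\delta$ by Lemma~\ref{lem:forms}~(ii). So $(\deg f_1,\deg f_2,\deg f_3)$ has one of two patterns:
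\begin{equation}\label{eq:degrees}
\begin{aligned}
&\text{(I)}&&(s\delta,\ 2\delta,\ \deg h);\\
&\text{(II)}&&(\deg f_1,\ 2\delta,\ 3\delta/2)\quad\text{with $s=3$ and $5\delta/2<\deg f_1<3\delta$.}
\end{aligned}
\end{equation}
In both, the first entry is the largest and $(f_1,f_2)$ is reduced. Moreover,
\begin{equation}\label{eq:rigid}
\gamma(f_1,f_2)>s\delta\quad\text{unless}\quad(f_1,f_2,f_3)=T.
\end{equation}
To see this, consider
$$
df_1\wedge df_2=df\wedge dg+c_0\,df\wedge dh+(2c_2h+c_1)\,dh\wedge dg .
$$
Recall that $c_0\ne0$ implies $\deg h\le2\delta$. By Lemma~\ref{lem:forms}, each of the last two terms is zero or has degree at least $s\delta+\gamma$. If both are nonzero, their degrees differ, because $\deg(2c_2h+c_1)\ne\delta$. Both vanish only if $c_0=c_1=c_2=0$. This proves (\ref{eq:rigid}).

\smallskip
(i) Take $(g_1,g_2,g_3):=(f,g,h')$ with $h'$ as in (C4). Then (SU1) and (SU2) follow from (\ref{eq:normal}) and (\ref{eq:degrees}), and (SU3)--(SU6) from (C1)--(C4). The second assertion follows from (\ref{eq:degrees}) and (P4).

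\smallskip
(ii) Let $(u,v,z)$ be a cuspidal reordering of (\ref{eq:normal}). Then $\gamma(u,v)<\deg z\le s\delta$ and $\deg u\ge(3/2)\deg v$. Lemma~\ref{lem:forms}~(i) excludes $\{u,v\}=\{f_2,f_3\}$. By (P4), Lemma~\ref{lem:forms}~(ii) excludes $\{u,v\}=\{f_1,f_3\}$. So $(u,v)=(f_1,f_2)$, and $(u,v,z)=T$ by (\ref{eq:rigid}).

\smallskip
(iii) Put $\epsilon:=s\delta-\deg f_1$. Then $\epsilon=0$ in pattern (I), and $0<\epsilon<\delta/2$ in pattern (II). Up to order, $G$ arises by replacing some $f_i$ with an element of $k^*f_i+\psi$, where $\psi$ is a polynomial in the other two components and $\deg\psi\le\deg f_i+\epsilon$. We have $G\in\X(T)$ as soon as $\deg^T\psi$ satisfies the $i$th bound in (\ref{eq:X}).

{\it Case $i=1$.} Here $\psi\in k[g,h]$ and $\deg\psi\le s\delta<\gamma(g,h)$. By Lemma~\ref{lem:drop}~(i), $\psi$ does not drop. So $\deg^T\psi\le s\delta$.

{\it Case $i=2$.} Here $\psi\in k[f,h]$ and $\deg\psi\le2\delta+\epsilon<5\delta/2$. Suppose that $\psi$ drops over $(f,h)$. If this pair is reduced, then $s\le5$ by Lemma~\ref{lem:drop}~(ii) and (P4), and so $\deg\psi>\gamma(f,h)>4\delta$. If it is not reduced, then (P3) and (\ref{eq:ab}) with $(a,b)=(2,1)$ give $\deg\psi\ge\gamma(f,h)-3\delta/2>5\delta/2$. Both are impossible, so $\deg^T\psi\le2\delta+\epsilon$. If $\epsilon>0$, this forces $\psi\in kh+k$. Hence $\deg^T\psi\le2\delta$ in both patterns.

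{\it Case $i=3$.} If $(f_1,f_2,f_3)=T$, then $G$ contains $f$ and $g$, which is the second alternative of (iii). Otherwise $\deg\psi\le\deg h+\epsilon\le s\delta<\gamma(f_1,f_2)$ by (\ref{eq:rigid}). So $\psi$ does not drop over $(f_1,f_2)$, and
$$
\deg^T\psi\le\deg^{f_1,f_2}\psi\le\deg h+\epsilon .
$$
This suffices if $\epsilon=0$. If $\epsilon>0$, then $\deg^{f_1,f_2}\psi<2\delta$, and $\psi$ is constant. \qed

\subsection{Proof of Lemma~\ref{key2}}\label{ss:descent}

Let $\partial$ be the derivation $\partial/\partial h$ of $\kx=k[f,g,h]$. For $0\ne z\in\kx$, the identity $df\wedge dg\wedge dz=(\partial z)\,df\wedge dg\wedge dh$ and (C2) give
\begin{equation}\label{eq:partial}
\deg z>\deg\partial z-\gamma\ge\deg\partial z-\deg h+(s-2)\delta .
\end{equation}

\smallskip
(i) Let $\phi\in k[f,h]$ satisfy $\phi^\w=g^\w$. Since $\deg g<\deg f$, we have $g^\w\notin k[f^\w,h^\w]$ by (P2), so $\phi$ drops. Suppose that $f^\w\not\approx(h^\w)^2$. By (P3) and (P4), Lemma~\ref{lem:der} applies to $(u,v)=(f,h)$, with $a>b\ge2$. It gives $\deg\partial\phi\ge2\deg h$. Then (\ref{eq:partial}) yields $2\delta>\deg h+(s-2)\delta>2\delta$, which is absurd.

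\smallskip
(ii) Put $\phi:=f-f'\in k[g,h]$ and $\ell:=\deg f'<s\delta$. Then $\phi^\w=f^\w$ and $\partial f'=-\partial\phi$. By minimality, $(f')^\w\notin k[g^\w,h^\w]$. There are two cases.

{\it Case 1: $\phi$ drops.} We have $(h^\w)^a\approx(g^\w)^b$ with coprime $a,b\ge2$. If $a=2$, then $b=s$ by (C2), so $h^\w\approx f^\w$, contrary to (C3). Thus $a\ge3$. By (P4), Lemma~\ref{lem:der} applies to $(u,v)=(g,h)$. Together with (\ref{eq:partial}), it gives
$$
s\delta>\ell>(a-2)\deg h+(s-2)\delta .
$$
Since $\deg h>\delta$, this forces $a=3$ and $\deg h<2\delta$, so $b=2$. Therefore
$$
\deg h=4\delta/3,\qquad s=3,\qquad 7\delta/3<\ell<3\delta .
$$
In particular,
\begin{equation}\label{eq:ratio}
\ell\notin\{(t/2)\deg g,\ (t/2)\deg h\}\quad\text{for every odd $t$.}
\end{equation}

{\it Case 2: $\phi$ does not drop.} By (P3), we have $f^\w\approx(h^\w)^2$, $s=3$ and $\deg h=3\delta/2$. Hence $(h^\w)^4\approx(g^\w)^3$, and $\gamma\le\delta/2$ by (C2). By (P1), $\phi\in k^*h^2+kh+kg+k$. So $\alpha:=\partial f'$ lies in $k^*h+k$, and (\ref{eq:partial}) gives $\delta<\ell<3\delta$.

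\smallskip
In both cases $\deg F'>|\w|$ by Remark~\ref{rem:basic}~(ii), and $f'$ is not reducible in $F'$. All components of $F'$ have degree greater than $\delta$, and $\deg h<\deg g=2\delta$. Since $(f')^\w\notin k[g^\w,h^\w]$, it follows that
$$
g^\w\notin k[(f')^\w,h^\w]\quad\text{and}\quad h^\w\notin k[(f')^\w,g^\w].
$$
In particular, $(g,f')$ and $(h,f')$ are reduced. Suppose that $g$ or $h$ is reducible in $F'$. Then, for some $u\in\{g,h\}$, there is $\psi\in k[u,f']$ which drops and has degree at most $2\delta$.

In Case 1, this contradicts Lemma~\ref{lem:drop}~(ii) and (\ref{eq:ratio}).

In Case 2, we use Lemma~\ref{lem:der} with $v=f'$. If $u=g$, then $\partial\psi=\alpha\,\partial\psi/\partial v$, and we take $D=\partial/\partial v$. If $u=h$, then $\partial$ acts on $k[u,v]$ as $D=\alpha\,\partial/\partial v+\partial/\partial u$, which is allowed because $\ell<3\delta$. Either way, $\deg\partial\psi\ge\deg\alpha+\ell>5\delta/2$. Then (\ref{eq:partial}) gives $\deg\psi>2\delta$, a contradiction.

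\smallskip
(iii) Suppose that $F'\in\X(\hat T)$ with $\deg\hat T<\deg T$, and let $\hat s,\hat\delta$ be the data of $\hat T$. After modifying $\hat T$, a reordering of $F'$ has the normal form (\ref{eq:normal}) with respect to $\hat T$, and its degrees follow one of the patterns (\ref{eq:degrees}).

In Case 1, pattern (I) is excluded by (\ref{eq:ratio}). Pattern (II) is excluded because the two smaller degrees of $F'$ are in the ratio $3:2$, not $4:3$.

In Case 2, no degree of a component of $F'$ is as large as twice another, so $\hat s=3$. Also $3\hat\delta\ge\deg g=2\delta$. As $\deg g:\deg h=4:3$, the polynomials $g,h$ are not the first two components of $\hat T$, in either order. Lemma~\ref{lem:forms} and (\ref{eq:rigid}), applied to $\hat T$, therefore give $\gamma(g,h)>3\hat\delta\ge2\delta$. From $df'\wedge dg=df\wedge dg+\alpha\,dh\wedge dg$ and $\gamma\le\delta/2$, we get
$$
\ell+2\delta\ge\gamma(f',g)=3\delta/2+\gamma(g,h)>7\delta/2 .
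$$
So $3\delta/2<\ell<3\delta$, and $h$ has the smallest degree in $F'$.

In pattern (II), this gives $\hat\delta=\delta$ and $\deg\hat T=\deg T$, a contradiction. In pattern (I), the largest of $\ell$, $2\delta$, $3\delta/2$ is $3/2$ times another, which forces $\ell=9\delta/4$. The normal form is then $(f',h,g)$, with $c_0=c_2=0$ for degree reasons. Thus $\hat T=(f'-c_1g,h,g)$, and this triple admits an elementary reduction by (C2) and (C4). But $f'-c_1g$ is also of least degree in $f+k[g,h]$, so this contradicts (ii). \qed

\medskip
Both key lemmas, and hence Theorem~\ref{thm:main}, are now proved.

\end{document}
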